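# Lusztig's new bases for all symmetric groups, and a criterion for all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\le5$, Lusztig constructed a bipositive unitriangular basis of $\mathbf C[M(S_n)]$ in which the non-abelian Fourier transform is triangular. We construct such bases for all $n$, by products and wreath products from $n$ elements in each degree $n$. Lusztig's primitive elements turn out to be newforms for the Hecke operators on sublattices of $\mathbf Z^2$. We also determine all finite groups that have such a basis, and the smallest possible field of coefficients.

## 1. Introduction

For a finite group $\Gamma$, let $M(\Gamma)$ be the set of conjugacy classes of pairs $(x,\sigma)$ with $x\in\Gamma$ and $\sigma\in\operatorname{Irr}Z(x)$. Let $A=A_\Gamma$ be the non-abelian Fourier transform [L79], an involution of $\mathbf C[M(\Gamma)]$. Let $K_\Gamma$ be the field generated by its matrix entries.

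An element $f$ is *bipositive* if $f$ and $Af$ have nonnegative real coefficients. Following [L26, 0.2], a *new basis* is a basis $B$ with these properties.

* **(I)** Every element of $B$ is bipositive.
* **(II)** There is a unique bijection $\epsilon:M(\Gamma)\to B$ such that each $m$ occurs in $\epsilon(m)$, and it occurs with coefficient $1$.
* **(III)** $B$ is unitriangular with respect to $M(\Gamma)$, for some order.
* **(IV)** The matrix of $A$ in $B$ is triangular, for some other order.

Property (III) implies (II). The definition makes sense for any involution of a vector space with a given basis.

### Previous results

Lusztig introduced these bases in [L19, L20] as bases of Grothendieck groups of unipotent representations. He proved (I)–(IV) for $(\mathbf Z/2)^d$ in [L20, L20a]. For $S_n$ with $n\le5$ he proved them in [L26], correcting an earlier construction for $S_5$. To my knowledge, these groups and their direct products are the only cases treated so far.

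The basis in [L26] consists of elements $\mathbf s_{H,H'}P$, where $\mathbf s_{H,H'}:\mathbf C[M(H'/H)]\to\mathbf C[M(\Gamma)]$ is inflation followed by induction. The pairs $H\lhd H'$ and the "primitive" elements $P$ are given by lists, and the proof is case by case. There are $1,2,3,3,5$ primitive elements for $S_1,\dots,S_5$. One coefficient for $S_5$ is the golden ratio.

### New results

**Theorem 1.** There are elements $P_{n,\xi}\in\mathbf C[M(S_n)]$, indexed by $n\ge1$ and the $n$-th roots of unity $\xi$, with $P_{n,1}=(1,1)$, such that the following holds for every $N$. The elements
$$\mathbf s_{H,H'}(P_{n_1,\xi_1}\otimes\dots\otimes P_{n_r,\xi_r}),\qquad H=\prod_i (S_{b_i})^{n_i},\quad H'=\prod_i S_{b_i}\wr S_{n_i},\tag{1}$$
indexed by the multisets $\{(b_i,n_i,\xi_i)\}$ with $\sum b_in_i=N$, form a new basis of $\mathbf C[M(S_N)]$. Its coefficients lie in $K_{S_N}$.

The next theorem explains Lusztig's lists. Let $\mathrm{New}_n$ be the quotient of $\mathbf C[M(S_n)]$ by the images of the maps $\mathbf s_{H,H'}$, for all pairs $(H,H')\ne(1,S_n)$ of the shape occurring in (1).

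**Theorem 2.** (a) $\mathrm{New}_n$ is the space of functions on the sublattices of index $n$ in $\mathbf Z^2$, modulo the images of the Hecke operators $T_b$ with $b>1$. Its dimension is
$$n\prod_{p^2\mid n}(1-p^{-2})=1,2,3,3,5,6,7,6,\dots$$

(b) For $n\le5$, Lusztig's primitive elements give a basis of $\mathrm{New}_n$, and they can be taken among the $P_{n,\xi}$. After one generator is exchanged (§7), the construction gives new bases for all $N$ which are Lusztig's bases for $N\le5$.

For arbitrary groups we answer the existence question completely.

**Theorem 3.** Let $\Gamma$ be any finite group.

(a) If $A_\Gamma$ is triangular in a basis with coefficients in a field $K\subset\mathbf C$, then $K\supset K_\Gamma$.

(b) $\mathbf C[M(\Gamma)]$ has a new basis if and only if every commuting pair $(x,y)$ in $\Gamma$ is conjugate to $(x^{-1},y^{-1})$. It then has one that contains $(1,1)$ and has coefficients in $K_\Gamma$.

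(c) In general, the bipositive elements span the fixed space of the involution $(x,\sigma)\mapsto(x^{-1},\bar\sigma)$. This space has a new basis relative to its basis of orbit sums.

**Corollary 4.**

1. $\mathbf C[M(\Gamma)]$ has a new basis whenever $\Gamma$ is a finite Coxeter group.
2. The Fourier matrix of every family of every finite Coxeter group has a new basis. This includes $H_3$, $H_4$ and $I_2(m)$.
3. If $A_\Gamma$ is triangular in a rational basis, then the exponent of $\Gamma$ divides $24$, so $\Gamma$ is solvable. Also $K_{S_5}=\mathbf Q(\sqrt5)$, so the irrationality in [L26] cannot be avoided.
4. For odd $q$ and $d\ge1$, no basis of real-valued functions on $\mathbf F_q^{2d}$ triangularizes the symplectic Fourier transform. The space of even functions does have a new basis.

Part 4 concerns Lusztig's question [L24, 3.7] of extending the new basis from $\mathbf F_2$ to $\mathbf F_q$.

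By part 3, integrality is incompatible with (IV) for $S_N$ when $N\ge5$. If one keeps integrality instead, as in [L20], there is a closed formula.

**Theorem 5.** For an $n$-th root of unity $\xi$ of order $k>1$, let $x\in S_n$ have $n/k$ cycles of length $k$. Let $\chi$ be the linear character of $Z(x)=C_k\wr S_{n/k}$ that equals $\xi$ on each cycle of $x$ and is trivial on $S_{n/k}$. Put
$$P^0_{n,\xi}=(x,\chi)+(1,\operatorname{Ind}_{Z(x)}^{S_n}1),\qquad P^0_{n,1}=(1,1).$$
With $P^0$ in place of $P$, the elements (1) form a $\mathbf Z$-basis of $\mathbf Z[M(S_N)]$ satisfying (I)–(III). Each contains $(1,1)$ with coefficient $1$.

Finally, §8 shows that the nonzero entries of the Fourier matrix in Lusztig's basis of classical type are not always $\pm$ powers of $2$.

The bases in Theorems 1 and 3 depend on choices. I do not claim that they are unique or that their coefficients are algebraic integers.

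## 2. Commuting pairs and Galois symmetry

Identify $\mathbf C[M(\Gamma)]$ with the conjugation-invariant functions on commuting pairs in $\Gamma$. The element $(x,\sigma)$ becomes the function with value $\operatorname{tr}(y,\sigma)$ at $(x,y)$, and value $0$ when the first entry is not conjugate to $x$. We call these functions the *standard basis*.

The matrix of the swap of the two variables is then the complex conjugate of Lusztig's matrix. None of our statements is affected by this conjugation, so we take
$$(Af)(x,y)=f(y,x).$$
The row and the column of $A$ indexed by $(1,1)$ have the positive entries $\dim\sigma/|Z(x)|$.

The map $\mathbf s_{H,H'}$ of [L20, 3.1] is pullback along $H'\to H'/H$, followed by
$$(\operatorname{Ind}f)(x,y)=|H'|^{-1}\sum_{g:\ gxg^{-1},\,gyg^{-1}\in H'}f(gxg^{-1},gyg^{-1}).$$
Both steps commute with $A$. For fixed $x$, they are pullbacks and sums of inductions of class functions. They therefore preserve $\mathbf N[M]$, bipositivity, and the coefficient of $(1,1)$.

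Let $e$ be the exponent of $\Gamma$. For $l\in(\mathbf Z/e)^\times$, let $\gamma_l$ be the automorphism of the $e$-th cyclotomic field that raises $e$-th roots of unity to the power $l$. Put $(\Pi_lf)(x,y)=f(x^{1/l},y^l)$. The following lemma is the standard Galois symmetry of modular data [CG].

**Lemma 2.1.** $\Pi_l$ permutes the standard basis, and $A\cdot\gamma_l(A)=\Pi_l$.

*Proof.* Put $(\alpha f)(x,y)=f(x^l,y)$ and $(\beta f)(x,y)=f(x,y^l)$. Both operators permute the standard basis, and $A\beta A=\alpha$. For a standard basis element $f$ we have $\gamma_l\circ f=\beta f$. Applying $\gamma_l$ to the expansion of $Af$ gives $A\beta=\beta\,\gamma_l(A)$. Hence $\gamma_l(A)=A\alpha^{-1}\beta=A\Pi_l$. ∎

Thus $K_\Gamma$ is the fixed field of $\{\gamma_l:\Pi_l=1\}$. If $\Pi_l=1$, then $(x^{1/l},x^l)$ is conjugate to $(x,x)$ for every $x$, so $l^2\equiv1\pmod e$.

For $S_n$ the converse holds. Indeed, the actions of $\mathbf Z^2$ defined by $(x,y)$ and $(x^l,y^l)$ have the same orbits and stabilizers, so the two pairs are conjugate. Therefore $K_{S_n}$ is the fixed field of $\{\gamma_l:l^2=1\}$. These fields are real and increase with $n$, and $K_{S_5}=\mathbf Q(\sqrt5)$.

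## 3. Positive elimination and the proof of Theorem 3

Let $I$ be a finite set and $K\subset\mathbf R$ a field. For nonnegative vectors $u_1,\dots,u_r\in K^I$, let $I_t$ be the union of the supports of $u_1,\dots,u_t$. Call the sequence a *staircase* if
$$\varnothing=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_r=I.$$
Order $I$ in any way that makes each $I_t$ an initial segment. The $u_t$ then have distinct *leading indices*, meaning the largest elements of their supports.

**Lemma 3.1.** Let $0=V_0\subset V_1\subset\dots\subset V_r\subset K^I$ with $\dim V_j=j$. Suppose $V_1$ contains a strictly positive vector. Then there are vectors $v_j\in V_j\setminus V_{j-1}$ which, in some order, form a staircase.

*Proof.* Use induction on $r$; the case $r=1$ is clear. Let $u_1,\dots,u_{r-1}$ be the staircase formed by $v_1,\dots,v_{r-1}$. Take the least $t$ such that some $w\in V_r\setminus V_{r-1}$ is supported in $I_t$.

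The vector $u_t$ is strictly positive on $J=I_t\setminus I_{t-1}$. Replace $w$ by $w-(\min_J w/u_t)\,u_t$. Now $w$ is nonnegative on $J$ and vanishes somewhere on $J$. By minimality of $t$, it does not vanish on all of $J$.

Adding a large multiple of $u_1+\dots+u_{t-1}$ makes $w$ nonnegative without changing it outside $I_{t-1}$. Set $v_r=w$ and insert it just before $u_t$. ∎

**Proposition 3.2.** Let $A$ be an involution of $K^I$. Suppose that for some $o\in I$, row $o$ and column $o$ are strictly positive. Then there is a new basis over $K$ containing the unit vector $\delta_o$.

*Proof.* We may assume $|I|>1$. The fixed space $E$ of $A$ contains the strictly positive vector $\delta_o+A\delta_o$. By Lemma 3.1, $E$ has a basis $u_1,\dots,u_r$ that is a staircase.

We have $u_1(o)=(Au_1)(o)>0$. The support of $u_1$ is not $\{o\}$, because $\delta_o$ is not fixed. So we can order $I$ with $o$ least, and $o$ is not the leading index of any $u_t$. Scale the $u_t$ to have leading coefficient $1$.

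Adjoin $\delta_o$. For each $i\ne o$ that is not a leading index, adjoin $\delta_i+C\delta_o$, where the integer $C$ is large enough to make this vector bipositive. The resulting basis satisfies (I) and (III). It satisfies (IV) because $A=1$ on $E$ and $A=-1$ on $K^I/E$. ∎

**Proof of Theorem 3.** (a) Let $\gamma$ be an automorphism over $K$ of the field obtained by adjoining the $e$-th roots of unity to $K$. It restricts to some $\gamma_l$. In the given basis, $A$ and $\gamma(A)$ are triangular with the same diagonal entries $\pm1$. So $\Pi_l=A\gamma(A)$ is unipotent. It has finite order, hence equals $1$. Thus $\gamma(A)=A$ for every such $\gamma$.

(b) The condition on commuting pairs says that $\Pi_{-1}=1$, that is, $K_\Gamma\subset\mathbf R$. It is necessary by (a), since a new basis is real. It is sufficient by Proposition 3.2.

(c) The involution in question is $\Pi_{-1}$. It commutes with $A$, and $\bar A=A\Pi_{-1}$. If $f$ is bipositive, then $Af=\bar Af$, so $\Pi_{-1}f=f$. On the fixed space of $\Pi_{-1}$, the matrix of $A$ in the orbit sums is real, and Proposition 3.2 applies. ∎

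**Proof of Corollary 4.** (1) By [GuM, Theorem 1.1], every simple module of the Drinfeld double of a finite real reflection group has Frobenius–Schur indicator $1$. These modules are therefore self-dual, which means $\Pi_{-1}=1$.

(2) These Fourier matrices are real symmetric involutions whose special row is positive ([GeM, Theorem 6.9]; see also [Mar, §4]). Apply Proposition 3.2.

(3) By Theorem 3(a) and §2, every unit modulo $e$ has square $1$. Hence $e\mid24$, and Burnside's theorem gives solvability.

(4) Apply Theorem 3 to $\Gamma=\mathbf F_q^d$. ∎

## 4. The ring of all symmetric groups

Put $R_n=\mathbf C[M(S_n)]$ and $R=\bigoplus_{n\ge0}R_n$. An element of $R_n$ is a function on isomorphism classes of $n$-element sets $X$ with two commuting permutations $x,y$. Define
$$(fg)(X)=\sum_{X=X'\sqcup X''}f(X')g(X''),\qquad (W_bf)(X)=\sum_\pi f(X/\pi).$$
The first sum runs over decompositions into invariant subsets. The second runs over invariant partitions $\pi$ of $X$ into blocks of size $b$.

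The product is induction from $S_m\times S_n$. The map $W_b:R_n\to R_{bn}$ is $\mathbf s_{(S_b)^n,\,S_b\wr S_n}$. Hence both preserve bipositivity, and $A$ is a ring automorphism commuting with $W_b$. The element (1) is the monomial $\prod_iW_{b_i}P_{n_i,\xi_i}$.

### The standard basis

A *colour* is a pair $c=[k,\zeta]$ with $k\ge1$ and $\zeta^k=1$. It is *primitive* if $\zeta$ has order exactly $k$. Put $b\cdot[k,\zeta]=[bk,\zeta]$. Every colour is uniquely of the form $b\cdot c$ with $c$ primitive.

Centralizers in $S_n$ have the form $\prod_k C_k\wr S_{m_k}$. By the representation theory of wreath products [Mac, Ch. I, App. B], $R$ is a tensor product of rings of symmetric functions, one for each colour. Its standard basis consists of the products of Schur functions
$$s_{\boldsymbol\lambda}=\prod_c s^c_{\lambda^c}.$$
Here $x$ has $\sum_\zeta|\lambda^{[k,\zeta]}|$ cycles of length $k$, and $\zeta$ records the scalar by which a cycle acts.

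Write $h^c_m=s^c_{(m)}$ and $h_m=h_m^{[1,1]}$. Thus $h_m$ is the element $(1,1)$ of $M(S_m)$. For an $n$-th root of unity $\xi$ of order $k$, put $h_{n,\xi}=h_{n/k}^{[k,\xi]}$.

### Leading terms

Fix a total order on all roots of unity in which roots of smaller multiplicative order come first. Call such an order *admissible*. Order colours first by $k$ and then by $\zeta$. Define the *weight*
$$w(\boldsymbol\lambda)=\Big(-\sum_c|\lambda^c|,\ \ (|\lambda^c|)_c,\ \ -\sum_{c,i}(\lambda_i^c)^2\Big).$$
Weights are compared lexicographically, and the middle entries are compared at the largest colour where they differ. In particular, more cycles means smaller weight.

We say that $f$ has *leading term* $s_{\boldsymbol\lambda}$ if $f-s_{\boldsymbol\lambda}$ involves only terms of strictly smaller weight.

**Lemma 4.1.** Let $f$ and $g$ have leading terms $s_{\boldsymbol\lambda}$ and $s_{\boldsymbol\nu}$.

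(a) $fg$ has leading term $s_{\boldsymbol\lambda\cup\boldsymbol\nu}$, where the union of parts is taken in each colour.

(b) $W_bf$ has leading term $s_{b\cdot\boldsymbol\lambda}$, obtained by replacing each colour $c$ by $b\cdot c$.

*Proof.* (a) Weight is additive under unions. The product $s_\lambda s_\nu$ is $s_{\lambda\cup\nu}$ plus Schur functions of strictly dominating partitions. These partitions have a larger sum of squares.

(b) Write $s_{\boldsymbol\lambda}=(\bar x,\sigma)$, where $\bar x$ has $r$ cycles. If $s_{\boldsymbol\lambda}(X/\pi)\ne0$, then $x$ has at least $r$ cycles on $X$.

Suppose it has exactly $r$. Then each $k$-cycle on $X/\pi$ is covered by one $bk$-cycle on $X$, and the blocks in that cycle are the orbits of $x^k$. So $\pi$ is determined by $x$. For such $x$, the function $(W_bs_{\boldsymbol\lambda})(x,\cdot)$ is the pullback of $\sigma$ along
$$\prod_kC_{bk}\wr S_{m_k}\to\prod_kC_k\wr S_{m_k}.$$
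Thus $W_bs_{\boldsymbol\lambda}$ is $s_{b\cdot\boldsymbol\lambda}$ plus terms with more than $r$ cycles. The map $\boldsymbol\lambda\mapsto b\cdot\boldsymbol\lambda$ preserves strict inequalities of weights, so (b) follows. ∎

### Reduction to transitive sets

Let $R_+=\bigoplus_{n>0}R_n$. The indicator function of $X'\sqcup X''$ is a nonzero multiple of the product of the indicator functions of $X'$ and $X''$. Hence $R_+^2$ consists of the elements of $R_+$ that vanish on transitive sets.

Transitive sets have the form $\mathbf Z^2/L$. So $Q=R_+/R_+^2=\bigoplus_n Q_n$, where $Q_n$ is the space of functions on sublattices $L\subset\mathbf Z^2$ of index $n$. Write $\bar f$ for the image of $f$ in $Q$.

**Proposition 4.2.** Suppose each $P_{n,\xi}$ is bipositive with leading term $h_{n,\xi}$.

(a) The monomials in the *generators* $W_bP_{n,\xi}$ form a basis of $R$ satisfying (I)–(III).

(b) Suppose also that, in each degree $N$, the images of the generators triangularize $A$ on $Q_N$. Then (IV) holds.

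*Proof.* (a) By Lemma 4.1(b), each $h^c_m$ is the leading term of exactly one generator. By Lemma 4.1(a), each $s_{\boldsymbol\lambda}$ is the leading term of exactly one monomial.

(b) Order the generators by degree, and within each degree by the given triangular order. For each generator $g$,
$$Ag=\pm g+(\text{a polynomial in earlier generators}).$$
Since $A$ is multiplicative, it is triangular on monomials, ordered by the exponent of the last generator at which they differ. ∎

**Proof of Theorem 5.** The element $P^0_{n,\xi}$ has nonnegative integer coefficients and leading term $h_{n,\xi}$. It contains $(1,1)$ exactly once. By Proposition 4.2(a) and §2, it remains to show that $AP^0_{n,\xi}\ge0$ for $\xi\ne1$.

Fix $y$, and let $t$ be the number of conjugates of $x$ in $Z(y)$. The function $z\mapsto P^0_{n,\xi}(z,y)$ on $Z(y)$ equals $t$ at $z=1$. It has absolute value $1$ at those $t$ conjugates and vanishes elsewhere. So its inner product with any irreducible character has nonnegative real part. These inner products are the coefficients of $AP^0_{n,\xi}$, and they are real because $K_{S_n}$ is real. ∎

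## 5. Hecke operators

The link between wreath products and Hecke operators is familiar from symmetric product orbifolds [DMVV]. Let $\delta_L\in Q$ be the indicator function of $L$, and put
$$T_b\delta_L=\sum_{L'\subset L,\ [L:L']=b}\delta_{L'},\qquad U_a\delta_L=a\,\delta_{aL}.$$
The definition of $W_b$ gives $\overline{W_bf}=T_b\bar f$. These operators commute with each other and with $A$. They satisfy the classical relations [Se, Ch. VII, §5]
$$U_aU_{a'}=U_{aa'},\qquad T_bT_{b'}=\sum_{a\mid\gcd(b,b')}U_aT_{bb'/a^2}.\tag2$$

Every sublattice of finite index is uniquely of the form
$$L(k,m,i)=\langle(k,0),(-i,m)\rangle,\qquad i\in\mathbf Z/k.$$
On the corresponding set, $x$ has $m$ cycles of length $k$, and $y^m=x^i$.

Let $q^c_m$ be the image of $h^c_m$ in $Q$. For $c=[k,\zeta]$, it has value $\zeta^i$ at $L(k,m,i)$ and vanishes on lattices with other values of $k,m$. The $q^c_m$ form a basis of $Q$, and
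$$U_a\,q_m^{[k,\zeta]}=\sum_{\eta^a=\zeta}q_{am}^{[ak,\eta]}.\tag3$$
Indeed, both sides have value $a\zeta^{j/a}$ at $L(ak,am,j)$ if $a\mid j$, and value $0$ otherwise.

In a fixed degree, $c$ determines $m$. The *leading colour* of a nonzero $v\in Q_n$ is the largest colour occurring in it. By Lemma 4.1(b),
$$\text{if }v\text{ has leading colour }c,\text{ then }T_bv\text{ has leading colour }b\cdot c.\tag4$$

Let $Q_{m,k}$ be the span of the $q_m^{[k,\zeta]}$. Identify a function $\phi$ on $\mathbf Z/k$ with the element $\sum_j\phi(j)\,q_m^{[k,\exp(2\pi\mathrm i j/k)]}$ of $Q_{m,k}$. By (3), $U_a$ becomes pullback along $\mathbf Z/ak\to\mathbf Z/k$.

Let $G_{m,k}\subset Q_{m,k}$ be spanned by the Dirichlet characters modulo $k$, extended by zero, whose conductor $f$ satisfies $\gcd(m,k/f)=1$. This subspace is Galois stable, so it is defined over $\mathbf Q$. Put
$$G_n=\bigoplus_{mk=n}G_{m,k},\qquad Y_n=\sum_{a^2d=n}U_aG_d.$$

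**Lemma 5.1.** (a) The sum defining $Y_n$ is direct, and $\dim Y_n=n$. For any admissible order, every nonzero element of $Y_n$ has primitive leading colour.

(b) $Q=\bigoplus_{a,b,d}T_bU_aG_d$.

*Proof.* (a) Apply $U_a$ and then restrict to the units. This gives a map
$$\bigoplus_{a\mid\gcd(m,k)}G_{m/a,k/a}\longrightarrow\{\text{functions on }(\mathbf Z/k)^\times\}.$$
A character of conductor $f$ comes from exactly one summand, namely $a=\gcd(m,k/f)$. So the map is bijective. This proves directness and gives $\dim Y_n=\sum_{k\mid n}|(\mathbf Z/k)^\times|=n$.

It also shows that every nonzero $Q_{m,k}$-component of an element of $Y_n$ involves a primitive colour. For fixed $k$, the primitive colours are the largest ones.

(b) There are $n$ primitive colours in degree $n$. By (a), $Y_n$ has a basis with exactly these leading colours. By (4), applying the $T_b$ to these bases gives exactly one vector with each leading colour in each degree. ∎

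Put
$$F^d=\bigoplus_{a,b,\ d'\le d}T_bU_aG_{d'}.$$
By (2) and Lemma 5.1, $F^d$ is the smallest subspace that contains $Q_1,\dots,Q_d$ and is stable under all $T_b$ and $U_a$. Hence it is $A$-stable. Since $U_p=T_p^2-T_{p^2}$ for primes $p$, we have
$$F^{n-1}\cap Q_n=\sum_{b\mid n,\ b>1}T_bQ_{n/b}.$$
Therefore $\mathrm{New}_n=Q_n/(F^{n-1}\cap Q_n)$, and $G_n$ maps isomorphically onto it. Möbius inversion of $\sum_{a^2\mid n}\dim G_{n/a^2}=n$ now proves **Theorem 2(a)**.

We transport the involution $A$ from $\mathrm{New}_d$ to $G_d$. A complete flag in $G_d$ is called *stable* if this involution preserves it.

## 6. Proof of Theorem 1

The *$n$-cycle coefficients* of $v\in Q_n$ are the coefficients of the $q_1^{[n,\zeta]}$. For $f\in R_n$, the $n$-cycle coefficients of $\bar f$ are the coefficients of $f$ at the pairs $(x,\sigma)$ with $x$ an $n$-cycle. The next lemma shows that they are the only obstruction to a bipositive lift.

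**Lemma 6.1.** Let $\xi\ne1$ be an $n$-th root of unity. Let $v\in Q_n$ be $\bar h_{n,\xi}$ plus terms of smaller colour, with coefficients in $K_{S_n}$. Suppose the $n$-cycle coefficients of $v$ and of $Av$ are nonnegative. Then $v=\bar P$ for a bipositive $P$ with leading term $h_{n,\xi}$ and coefficients in $K_{S_n}$.

*Proof.* Lift each term $t\,q^c_m$ with $t\ge0$ to $t\,h^c_m$. If $t<0$, then $m\ge2$, and we lift the term to
$$|t|\,s^c_{(m-1,1)}=|t|\,(h^c_{m-1}h^c_1-h^c_m).$$
The sum $P'$ of these lifts is nonnegative, has image $v$, and has leading term $h_{n,\xi}$.

Put $\Theta=\sum_{0<i<n}h_ih_{n-i}$. This element is nonnegative and supported on $x=1$, and $\bar\Theta=0$. The coefficient of $(x,\sigma)$ in $A\Theta$ is $\rho(x)\dim\sigma/|Z(x)|$, where $\rho(x)$ counts the proper nonempty $x$-stable subsets. It is positive unless $x$ is an $n$-cycle.

At $n$-cycles, the coefficients of $AP'$ are nonnegative by hypothesis. So $P=P'+C\Theta$ works for a large integer $C$. ∎

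We will choose the $P_{n,\xi}$ so that their images satisfy the following condition.

> $(*)_n$ The images can be numbered $v_1,\dots,v_n$ and divided into blocks, one for each factorization $n=a^2d$. In the block of *level* $d$ we have $v_j\equiv U_ag_j \pmod{F^{d-1}}$, where the $g_j$ form a basis of $G_d$ adapted to a stable flag.

**These conditions imply the hypothesis of Proposition 4.2(b).** Give $T_bv_j$ the level of $v_j$. By Lemma 5.1(b) and induction on $d$, the elements $T_bv_j$ of level at most $d$, taken over all $n$, span $F^d$.

For $v_j$ of level $d$ we have $Ag_j\in\pm g_j+\langle g_i:i<j\rangle+F^{d-1}$, where $i$ runs over the same block. Applying $T_bU_a$ gives
$$AT_bv_j\in\pm T_bv_j+\langle T_bv_i:i<j\rangle+F^{d-1}.$$
So $A$ is triangular on each $Q_N$, if we order the $T_bv_j$ first by level, then by $b$, then by $j$.

**Construction.** We use induction on $n$. At stage $n$ we also choose the order on the primitive $n$-th roots of unity. Take $P_{1,1}=h_1$. Let $n\ge2$, and work over $K=K_{S_n}$.

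*Step 1: a flag in $Y_n$.* For $v\in Q_n$, let $\varphi(v)$ be the vector of its coefficients at the primitive colours $[n,\xi]$. These are the largest colours in degree $n$. By (4), $\varphi$ vanishes on $T_bQ_{n/b}$ for $b>1$, so it factors through $\mathrm{New}_n$.

We have $\bar h_n\in G_n$ and
$$A\bar h_n=\delta_{L(n,1,0)}=\frac1n\sum_{\zeta^n=1}q_1^{[n,\zeta]}.\tag5$$
Put $z=n(\bar h_n+A\bar h_n)$. Then $\varphi(z)=(1,\dots,1)$ and $\varphi(\bar h_n)=0$. So $\langle z\rangle\subset\langle z,\bar h_n\rangle$ are $A$-stable subspaces of $\mathrm{New}_n$ of dimensions $1$ and $2$. Extend them to a stable flag of $G_n$.

For each other $d$ with $n=a^2d$, choose any stable flag of $G_d$. Concatenate the resulting flags in the summands $U_aG_d$, in order of increasing $d$. This gives a complete flag
$$0=Y^0\subset Y^1\subset\dots\subset Y^n=Y_n.$$
Let $j_0$ be the first index in the block $d=n$.

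*Step 2: the primitive $n$-cycle terms.* The space $\varphi(Y^j)$ is zero for $j<j_0$, and $\varphi(Y^{j_0})$ is spanned by $(1,\dots,1)$. Apply Lemma 3.1 to the distinct nonzero spaces $\varphi(Y^j)$. Order the primitive $n$-th roots of unity according to the resulting staircase.

For each $j$ with $\varphi(Y^j)\ne\varphi(Y^{j-1})$, lift the corresponding staircase vector to $v_j\in Y^j\setminus Y^{j-1}$. These $v_j$ satisfy $\varphi(v_j)\ge0$ and have distinct leading colours $[n,\xi]$.

*Step 3: the other terms.* For each remaining $j$, the set $(Y^j\cap\ker\varphi)\setminus Y^{j-1}$ is nonempty. Choose $v_j$ in it with the least possible leading colour. Two such vectors $v_i,v_j$ with $i<j$ have different leading colours. Otherwise, subtracting a multiple of $v_i$ would lower the leading colour of $v_j$.

By Lemma 5.1(a), the leading colours of $v_1,\dots,v_n$ are now exactly the $n$ primitive colours. Scale each $v_j$ to have leading coefficient $1$. This preserves $\varphi(v_j)\ge0$, and $(*)_n$ holds. Since $[1,1]$ is the least colour, $v_{j_0+1}=\bar h_n$.

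The $Q_{1,n}$-component of an element of $Y_n$ lies in $G_{1,n}$, which involves only primitive colours. Hence all $n$-cycle coefficients of each $v_j$ are nonnegative.

*Step 4: positivity after Fourier transform.* We now make the $n$-cycle coefficients of $Av_j$ nonnegative as well.

* If $j<j_0$, then $v_j$ lies in $\sum_{a>1}U_aQ$. This space is $A$-stable, and by (3) its elements have no $n$-cycle terms. No change is needed.
* Replace $v_{j_0}$ by $z$. It has the same image in $\mathrm{New}_n$ and the same leading term. It is nonnegative and fixed by $A$.
* If $j>j_0+1$, add a large integer multiple of $\bar h_n=v_{j_0+1}$ to $v_j$, and use (5).

These changes preserve $(*)_n$, the leading terms, and the nonnegativity of the $n$-cycle coefficients of $v_j$.

Lift $v_{j_0+1}$ to $P_{n,1}=h_n$, and lift all other $v_j$ by Lemma 6.1. Proposition 4.2 now gives Theorem 1. ∎

## 7. Recovering Lusztig's bases

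We prove Theorem 2(b), using the notation of [L26, §2]. Two formulas there need to be read as follows.

* We take $P_{i^3}$ to be the element induced from $C_4$ in [L26, 2.2]. Accordingly, the term $(1,\lambda^3)$ in $\mathcal H_4$ should be $(1,\lambda^2)$.
* We take $P_*=P_{-1}\otimes(1,1)$. The tableaux in [L26, 3.2] require $P_*$ to have a component on a transposition, and the printed formula has none.

Lusztig's primitive elements are bipositive [L26, Proposition 2.3]. They have the required leading terms for the orders
$$\theta<\theta^2,\qquad i<i^3,\qquad \zeta<\zeta^2<\zeta^3<\zeta^4.$$
We check that they give a basis of $\mathrm{New}_n$ adapted to a stable flag. Write $q_\eta=q_1^{[n,\eta]}$.

*The first two steps.* For $n=2,3,5$ we have $T_n\bar h_1=\bar h_n+q_1$. The elements $P_{-1}$, $P_{\theta^2}$ and $P_{\zeta^4}$ have image
$$(n-1)\bar h_n+\sum_{\eta\ne1}q_\eta=z-T_n\bar h_1.$$
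For $n=4$, the function $\bar P_{i^3}$ equals $2$ on $L(4,1,0)$ and $L(1,4,0)$. It equals $-2$ on $L(4,1,2)$ and $L(2,2,1)$, and $0$ elsewhere. Hence
$$\bar P_{i^3}=z-2T_2(\bar h_2+A\bar h_2)+2U_2\bar h_1.$$
So in every case the flag begins with $z$ and $\bar h_n$, as in §6. The primitive elements other than $h_n$ have independent images under $\varphi$. By Theorem 2(a), the primitive elements therefore give a basis of $\mathrm{New}_n$.

*The remaining steps.* For $n\le4$, at most one dimension remains, so there is nothing to check. For $n=5$, the remaining quotient consists of the functions of $j\in(\mathbf Z/5)^\times$ modulo constants, and $A$ acts by $j\mapsto1/j$. The images of $P_{\zeta^3}$ and $P_{\zeta^2}$ are
$$\zeta^{2j}+\zeta^{3j}\qquad\text{and}\qquad-(\zeta^2+\zeta^3)\zeta^j+\zeta^{2j}.$$
Each takes the same value at $j=2$ and $j=3$, so each is fixed. Only one dimension is left.

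We may therefore use Lusztig's elements as the block of level $n$ in $(*)_n$, for $n\le5$. The only other element in these degrees is $P_{4,-1}$, whose image is $U_2\bar h_1$.

*The exchange.* Replace the single generator $P_{4,-1}$ by $W_2W_2h_1$, which is Lusztig's $\mathbf s_{\Delta,\Delta}(1,1)$. Keep all other generators, including $W_bP_{4,-1}$ for $b>1$. The new generator has the $A$-fixed image $(T_4+U_2)\bar h_1$, so triangularity on $Q_4$ persists.

To retain (III), prefix the weight by $w_0(\boldsymbol\lambda)=\sum_{k,\ \eta\ne1}k\,|\lambda^{[k,\eta]}|$. Lemma 4.1(a) still holds, and the generators have the required leading terms:

* For $\xi\ne1$, the leading term of $W_bP_{n,\xi}$ has the largest possible $w_0$.
* All terms of $W_bh_n$ have $w_0=0$. Indeed, the cycles of $x$ act trivially on the set of partitions into $x$-stable blocks.
* The function $(W_2W_2h_1)(x,\cdot)$ is the permutation character on the $x$-invariant perfect matchings of four points. The cycles of $x$ act trivially on these unless $x$ is a double transposition. In that case the character is $2h_2^{[2,1]}+h_2^{[2,-1]}$. So the leading term is $h_2^{[2,-1]}=h_{4,-1}$.

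The proof of Proposition 4.2 now applies in all degrees. In degrees at most $5$, the generators are Lusztig's primitive elements for $S_1,\dots,S_5$, the elements $W_bh_1$ for $2\le b\le5$, and $W_2h_2$, $W_2P_{-1}$, $W_2W_2h_1$. Their monomials are exactly the $1,4,8,21,39$ elements listed in [L26, 3.1]. ∎

## 8. The matrix entries in classical type

Let $D$ be even and $N=D+1$. Let $V\cong\mathbf F_2^D$ be the space of even subsets of $\mathbf Z/N$, with the form $|S\cap S'|\bmod2$.

Consider the sets $B$ of disjoint pairs that can be removed one at a time, each pair being adjacent among the points still present. Lusztig's new basis [L20a, §1] consists of the characteristic functions $\psi_B$ of their spans. Write
$$A\psi_\varnothing=2^{-D/2}\,1_V=\sum_Bn_B\psi_B.$$

**Proposition 6.** For $D\ge6$ and $B=\{\{2,3\},\{1,4\}\}$ we have $|n_B|=\frac14\lfloor D/4\rfloor$. For $D=12$ this entry is $3/4$.

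This disproves the conjecture that all nonzero entries are $\pm$ powers of $2$ ([L24, Conjecture 3.4], whose statement I quote from memory).

*Proof.* For $s\in\{\pm1\}^N$, apply the linear functional $\delta_S\mapsto(-1)^{|S|/2}\prod_{j\in S}s_j$. It sends $\psi_B$ to $\prod_{\{i,j\}\in B}(1-s_is_j)$, and it sends $1_V$ to $\operatorname{Re}\prod_j(1+\sqrt{-1}\,s_j)$. If $s$ has $r$ minus signs, we obtain
$$f_r:=\sqrt2\cos\frac{(N-2r)\pi}4=\sum_B2^{|B|}n_B,$$
where the sum is over those $B$ in which every pair contains exactly one minus sign.

The coefficients are invariant under rotation. The cases $r=0,1$ give $n_\varnothing=f_0$, and $2n_B=(f_1-f_0)/2$ when $|B|=1$.

For $2\le t\le N-2$, let $a_t$ be $4$ times the coefficient of $\{\{0,1\},\{t,t+1\}\}$. Let $a_1=a_{N-1}$ be $8$ times the coefficient in the statement. Then $a_t=a_{N-t}$. Placing the minus signs at $0$ and $t$ gives
$$a_1+a_2=f_2-f_1,\qquad a_{t-1}+2a_t+a_{t+1}=f_2-2f_1+f_0\quad(2\le t\le N-2).$$
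Since $f_2=-f_0$ and $N$ is odd, the unique symmetric solution is
$$a_t=\tfrac12\big((-1)^t(N-2t)f_0-f_1\big).$$
So the required coefficient is $-((N-2)f_0+f_1)/16$. Finally, $f_0=\pm1$ and $f_1=(-1)^{D/2}f_0$, with $f_0=-1$ when $D=12$. ∎
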